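\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[all]{xy}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\fO}{\mathfrak O}
\newcommand{\bq}{\mathfrak q}
\newcommand{\br}{\mathfrak r}
\newcommand{\g}{\mathfrak g}
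\newcommand{\n}{\mathfrak n}
\newcommand{\uu}{\mathfrak u}
\newcommand{\hu}{\widehat{\mathfrak u}}
\newcommand{\tu}{\widetilde{\mathfrak u}}
\newcommand{\toba}{\mathfrak B}
\newcommand{\wB}{\widetilde{\mathfrak B}}
\newcommand{\hB}{\widehat{\mathfrak B}}
\newcommand{\sS}{\mathsf S}
\newcommand{\sU}{\mathsf U}
\newcommand{\sD}{\mathsf D}
\newcommand{\sB}{\mathsf B}
\newcommand{\ua}{\underline\alpha}
\newcommand{\ub}{\underline\beta}
\newcommand{\ug}{\underline\gamma}

\begin{document}

\title[Liftings as finite subgroups of solvable groups]
{Liftings of Nichols algebras as finite subgroups of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize the liftings of any finite-dimensional Nichols algebra over any finite group as quantum subgroups. The liftings that agree modulo central group-like elements correspond to one conjugacy class of finite subgroups of a solvable algebraic group. For abelian groups we identify this solvable group, apart from a short list of diagrams. We also obtain a closed formula for the deformed powers of root vectors, valid in every diagonal type and at every order of the root of unity. This extends a theorem of Bagio, Garc\'ia and M\'arquez, which concerns connected Cartan type under restrictions on the order and on the realization, and gives explicit relations in types $A$, $B$ and $D$.
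\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the lifting step in the classification of finite-dimensional complex pointed Hopf algebras. We show that the deformations involving central group-like elements are always governed by conjugation in a solvable algebraic group. When the group of group-like elements is abelian, we use this to compute relations.

\subsection*{Background}
A \emph{lifting} of a Nichols algebra $\toba(V)$ over a group $\Gamma$ is a Hopf algebra $A$ with $\gr A\simeq\toba(V)\#\C\Gamma$. Every finite-dimensional pointed Hopf algebra with abelian group is a lifting of a Nichols algebra of diagonal type \cite{An1}.

Andruskiewitsch and Schneider \cite{AS2} classified these Hopf algebras when $|\Gamma|$ is prime to $210$. Their presentation contains relations $x_\beta^N=r_\beta(\mu)$, one for each positive root. The right-hand sides are defined recursively from the coproduct of $x_\beta^N$, and they asked for an explicit description for every connected Dynkin diagram. Direct computations were carried out in types $A_\theta$ \cite{AS1,AAG}, $B_2$ \cite{BDR}, $G_2$ \cite{GJ} and $B_3$ (see the references in \cite{BGM}). For general diagonal braidings, Angiono and Garc\'ia Iglesias \cite{AGI} gave a recursive construction of all liftings and proved that they are cocycle deformations.

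Bagio, Garc\'ia and M\'arquez \cite{BGM} found a geometric description. They assume that the braiding is of connected Cartan type, that $N$ is prime to $210$, that $\Gamma$ is a quotient of a lattice $M$ between the root and weight lattices, and that $\chi_m^N=\eps$ for all $m\in M$. They prove that the liftings are then the quotients of the quantum Borel group $\cO_{\mathbf q}(B_M^+)$ attached to the finite abelian subgroups of $B_M^+$. From the FRT presentations they deduce the relations in types $A$, $B$ and $D$ for Drinfeld--Jimbo braidings.

\subsection*{Main results}
We remove all the hypotheses of that theorem.

\subsubsection*{Arbitrary groups}
Let $V$ be a Yetter--Drinfeld module over a finitely generated group $\Lambda$, with $\dim\toba(V)<\infty$. Let $C$ be a central subgroup of finite index that acts trivially on $V$. A lifting over a quotient $\Lambda/K$, $K\le C$, has a \emph{reduction} modulo $C$, which is a lifting $\uu$ over $\Lambda/C$. One may take $\Lambda$ finite; the setting of \cite{BGM} is $\Lambda=M$, $C=NM$.

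Our first result, Theorem \ref{thm:general}, attaches to $\uu$ a solvable algebraic group $\sS$ and a canonical central extension $\hu$ of $\uu$ by $\cO(\sS)$. The finite-dimensional liftings with reduction $\uu$ are exactly the pushouts $A_F$ in the diagram
\begin{equation}\label{eq:diagram}
\begin{aligned}
\xymatrix{\cO(\sS)\ar@{^{(}->}[r]\ar@{->>}[d]&\hu\ar@{->>}[r]\ar@{->>}[d]&\uu\ar@{=}[d]\\
\cO(F)\ar@{^{(}->}[r]&A_F\ar@{->>}[r]&\uu,}
\end{aligned}
\end{equation}
where $F$ runs over the finite subgroups of $\sS$. Those over a fixed group $\Lambda/K$ correspond to a single conjugacy class. The group $\Lambda$ need not be abelian, and no classification result is used. The dependence on $\uu$ cannot be avoided, even for connected Cartan type (Example \ref{ex:five}).

\subsubsection*{Diagonal braidings}
Let $\Lambda$ be abelian. The degrees $\ub=N_\beta\beta$ of the powers of the Cartan root vectors form the positive part of a root system $\Phi$. The roots on which the characters of the realization are trivial form a subsystem $\Phi_\chi$, and we attach to it a group $\sB$ of Borel type.

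Our second result, Theorem \ref{thm:diagonal}, shows that $\sS$ does not depend on $\uu$, and that $\sS=\sB$ unless a component of the Dynkin diagram belongs to a short list. In all cases $\sB\subseteq\sS$. When $\uu$ is graded, the finite subgroups of $\sB$ give the relations $x_\beta^{N_\beta}=c_\beta\, r_\beta(\mu)$, where
\begin{equation}\label{eq:closed}
r_\beta(\mu)=\Big\langle v_\beta^*,\ \overrightarrow{\prod_\gamma}\exp(\mu_\gamma e_\gamma)\
\overleftarrow{\prod_\gamma}\exp(-h_\gamma\mu_\gamma e_\gamma)\,v_\beta\Big\rangle\in\C\Gamma .
\end{equation}
Here $(e_\gamma)$ is a Chevalley basis of type $\Phi$, the $h_\gamma$ are group-like elements, and $v_\beta$, $v_\beta^*$ are extremal weight vectors of a fundamental representation and of its dual. The products are taken in the increasing and in the decreasing convex order. As a polynomial in $\mu$ and $h$, $r_\beta$ depends only on the Lie-theoretic data.

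Proposition \ref{prop:scalars} gives the scalars $c_\beta$ in closed form in Cartan type, and Lemma \ref{lem:ranktwo} reduces them to rank two in general. In particular, the problem of \cite{AS2} is solved for every Dynkin diagram, including $C_\theta$, $E_6$, $E_7$, $E_8$ and $F_4$, and for every realization (Remark \ref{rem:AS}).

\subsubsection*{What remains open}
When $\uu$ is not graded, the right-hand side \eqref{eq:closed} is unchanged, but $x_\beta^{N_\beta}$ may acquire terms of lower degree. They do not depend on $\mu$, and we have no closed formula for them. For four rank two diagrams without a continuous parameter, of types $\mathfrak{brj}(2,5)$ and $\mathfrak{ufo}(12)$, we do not give the scalars $c_\beta$ explicitly. We do not identify $\sS$ in general for non-abelian groups, or for the short list just mentioned.

\subsection*{Relation to earlier work}
The use of finite subgroups of a Borel group comes from \cite{BGM}, and the pushout \eqref{eq:diagram} from \cite{AG}. Masuoka \cite{Ma} and Grunenfelder--Mastnak \cite{GM} obtained the liftings of \cite{AS2} by conjugating a Hopf ideal by characters. Our construction of $\hu$ is a Hopf image in the sense of \cite{BB}.

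For Drinfeld--Jimbo braidings of odd order, the interpretation of the $x_\beta^N$ as coordinates on a unipotent group is due to De Concini, Kac and Procesi \cite{DKP}; see \cite{AAY} for other parametric families. The Lie algebra of this group was determined, under a centrality condition, by Andruskiewitsch, Angiono and Rossi Bertone \cite{AAR2,AAR3}. We follow their reduction to rank two and keep track of the constants. The pre-Nichols algebras $\wB_\chi$ used below are among those classified in \cite{AC}. We also use generalized minors \cite{FZ} and Feigin's homomorphism \cite{Be}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:general} treats arbitrary groups and Section \ref{sec:diagonal} treats diagonal braidings. In Section \ref{sec:examples} we compute the scalars in Cartan type and give examples.

\section{Preliminaries}\label{sec:prelim}

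\subsection{Hopf algebras and algebraic groups}
We work over $\C$ and follow the notation of \cite{Mo}. We use the following standard facts.

\begin{enumerate}
\item[(H1)] A quotient of a pointed bialgebra is pointed, and its group-like elements are images of group-like elements. A pointed bialgebra whose group-like elements form a group is a Hopf algebra \cite[5.3.5, 5.2.10]{Mo}.
\item[(H2)] A pointed Hopf algebra $E$ is free over every Hopf subalgebra $O$. If $O$ is central, it is the algebra of right, and of left, coinvariants of $E\to E/EO^+$ \cite[9.3.1, 3.4.3]{Mo}.
\item[(H3)] Let $\pi:E\to H$ be a Hopf algebra epimorphism with $\dim H<\infty$, and $O=E^{\co\pi}$. Then $E$ is a finitely generated $O$-module, and the map $E\ot_OE\to E\ot H$, $a\ot b\mapsto ab_{(1)}\ot\pi(b_{(2)})$, is bijective \cite[8.3.1]{Mo}.
\item[(H4)] An affine algebraic group is the semidirect product of its unipotent radical $\sU$ and a reductive subgroup $\sD$. Every reductive subgroup is conjugate under $\sU$ to a subgroup of $\sD$ \cite[VIII.4.3]{Ho}.
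\end{enumerate}

If $\sigma$ is a Hopf $2$-cocycle on $H$, then $H_\sigma$ is the coalgebra $H$ with the product
\[
a\cdot_\sigma b=\sigma(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}\,\sigma^{-1}(a_{(3)},b_{(3)}).
\]

\subsection{Marked liftings}\label{ss:marked}
Let $\Lambda$, $V$ and $C$ be as in the Introduction. For each $K\le C$, $V$ is a Yetter--Drinfeld module over $\Lambda/K$ with the same braiding. Set $\cT=T(V)\#\C\Lambda$. Quotients of $\cT$ carry the filtration by degree, and two quotients are identified when they have the same kernel.

A \emph{marked lifting over $\Lambda/K$} is a Hopf quotient $A$ of $\cT$ such that $\gr A=\toba(V)\#\C[\Lambda/K]$ as quotients of $\cT$. Its degree filtration is then its coradical filtration. Every lifting over a finite group $\Lambda/K$ admits a marking; this is the existence of lifting maps, see \cite[\S2]{AGI}. The \emph{reduction} of $A$ is $\overline A=A/A(\C C)^+$.

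\begin{lemma}\label{lem:reduction}
Let $A$ be a Hopf quotient of $\cT$ such that the kernel $K$ of $\Lambda\to A$ lies in $C$. Then $A$ is a marked lifting if and only if $\overline A$ is.
\end{lemma}

\begin{proof}
We have $\gr A=R\#\C[\Lambda/K]$ for a graded quotient $R$ of $T(V)$. This is a free module over $\C[C/K]$, which is central in $A$. A homogeneous basis lifts to a $\C[C/K]$-basis of $A$ adapted to the filtration. Hence $\gr\overline A=R\#\C[\Lambda/C]$, and both conditions say that $R=\toba(V)$.
\end{proof}

\subsection{Nichols algebras of diagonal type}\label{ss:diag}
Let $I=\{1,\dots,\theta\}$. Let $V$ have a basis $(x_i)_{i\in I}$ with braiding matrix $\bq=(q_{ij})$, and assume $\dim\toba(V)<\infty$. We also write $\bq$ for the bicharacter of $\Z^I$ with $\bq(\alpha_i,\alpha_j)=q_{ij}$. The degree in $\Z^I$ of a homogeneous element $y$ is $|y|$. For a realization over an abelian group, given by elements $g_i$ and characters $\chi_i$, we define $g_\nu$ and $\chi_\nu$ multiplicatively for $\nu\in\Z^I$. Thus $\chi_{\nu'}(g_\nu)=\bq(\nu,\nu')$. We abbreviate $g_y=g_{|y|}$ and $\chi_y=\chi_{|y|}$.

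Let $\cR$ be the set of roots of $\toba(V)$ and let $N_\beta$ be the order of $\bq(\beta,\beta)$. A root $\beta$ is \emph{Cartan} if $\bq(\beta,\nu)\bq(\nu,\beta)$ is a power of $\bq(\beta,\beta)$ for all $\nu$. Let $\fO_+$ be the set of positive Cartan roots and put $\ub=N_\beta\beta$. Then
\begin{equation}\label{eq:transparent}
\bq(\ub,\ub)=1,\qquad\bq(\ub,\nu)\,\bq(\nu,\ub)=1\qquad(\beta\in\fO_+,\ \nu\in\Z^I).
\end{equation}
The set $\Phi^+=\{\ub:\beta\in\fO_+\}$ is a positive system of a reduced root system $\Phi$ \cite[Theorem 3.7]{AAR3}. We say that $\bq$ is of \emph{Cartan type} if all roots are Cartan.

The morphisms $w$ of the Weyl groupoid ending at $\bq$ correspond to the chambers of the arrangement defined by $\cR$ \cite{HW}. Fix a reduced expression $\sigma_{i_1}\cdots\sigma_{i_M}$ of the longest one. It orders the positive roots as $\beta_1<\dots<\beta_M$, where $\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$. For $\beta=\beta_k$, let $f_\beta$ be the linear form that takes the value $1-\delta_{j,i_k}$ on $s_{i_1}\cdots s_{i_{k-1}}(\alpha_j)$. For positive roots $\gamma$,
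\begin{equation}\label{eq:f}
f_\beta(\gamma)<0\ \text{ if }\gamma<\beta,\qquad f_\beta(\beta)=0,\qquad f_\beta(\gamma)>0\ \text{ if }\gamma>\beta.
\end{equation}

Let $\wB=\wB_\bq$ be Angiono's distinguished pre-Nichols algebra, and let $\cG$ be its set of homogeneous defining relations \cite{An1,An2}. For a disconnected diagram $\wB$ is the braided tensor product over the components, and $\cG$ contains the commutators $[x_i,x_j]_c$ between different components. The Lusztig isomorphisms give root vectors $x_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(x_{i_k})\in\wB$. Facts (P1)--(P4) are proved in \cite{An2}, \cite[\S4.1]{AAR1} and \cite[\S2]{AAR3}.

\begin{enumerate}
\item[(P1)] The monomials $x_{\beta_M}^{a_M}\cdots x_{\beta_1}^{a_1}$, with $a_k<N_{\beta_k}$ when $\beta_k$ is not Cartan, form a basis of $\wB$. If $\beta$ is not Cartan, then $x_\beta^{N_\beta}=0$.
\item[(P2)] The monomials in the roots $<\beta$, $\le\beta$ and $>\beta$ span subalgebras $\wB_{<\beta}$, $\wB_{\le\beta}$ and $\wB_{>\beta}$. Moreover $\Delta(\wB_{\le\beta})\subseteq\wB_{\le\beta}\ot\wB$.
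\item[(P3)] For $\beta\in\fO_+$ put $z_\beta=x_\beta^{N_\beta}$. Then $yz_\beta=\bq(|y|,\ub)z_\beta y$ for homogeneous $y$. The $z_\beta$ generate a braided Hopf subalgebra $Z$ with $\wB/\wB Z^+=\toba(V)$. It is the algebra of coinvariants, so it does not depend on the reduced expression.
\item[(P4)] If $\br$ is the restriction of $\bq$ to a subset of $I$, then $x_i\mapsto x_i$ defines a map $\wB_\br\to\wB_\bq$ that sends root vectors to the corresponding root vectors.
\end{enumerate}

We also need three results that rest on the classification of diagonal braidings.

\begin{enumerate}
\item[(P5)] Suppose that $\theta=2$ and $\Phi$ is irreducible of rank two. Then $\bq$ is of Cartan type, or its diagram is one of the four of types $\mathfrak{brj}(2,5)$ and $\mathfrak{ufo}(12)$. The primitive elements of $Z$ are spanned by $z_{\delta_1}$ and $z_{\delta_2}$, where $\underline\delta_1,\underline\delta_2$ are the simple roots of $\Phi$ \cite{AAR2}.
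\end{enumerate}
In \cite{AAR2} it is assumed that $\bq(\cdot,\ub)=1$ for all Cartan roots. This is harmless here. In these cases $\delta_1,\delta_2$ is a basis of $\Z^2$ \cite{AA}, so after a twist $\bq(\delta_2,\delta_1)=1$, and the assumption follows from \eqref{eq:transparent}. Twisting does not change primitive elements.

\begin{enumerate}
\item[(P6)] Every lifting over a finite abelian group is a cocycle deformation of its associated graded Hopf algebra. The liftings are the algebras $\uu(\lambda)$ of \cite{AGI}, with one parameter $\lambda_r$ for each defining relation $r$ of $\toba(V)$; these relations lie in $\cG\cup\{z_\beta\}$. The only condition is that $\lambda_r=0$ if $\chi_r\ne\eps$ or $g_r=1$, and $\uu(0)$ is graded. If $r$ is primitive in $T(V)$, then $r=\lambda_r(1-g_r)$ in $\uu(\lambda)$ \cite[Theorem 1.1 and \S1.1]{AGI}.
\item[(P7)] Call a connected diagram \emph{exceptional} if it is one of the following: Cartan type $A_\theta$ ($\theta\geq1$) or $D_\theta$ at $q=-1$; Cartan type $A_2$ with $q$ of order $3$; super type $\mathbf A_3(q|\{2\})$ or $\mathbf A_3(q|\{1,2,3\})$; the two diagrams of type $\g(2,3)$ displayed in \cite[Theorem 2.4]{AC}. For any other connected diagram, every pre-Nichols algebra of finite Gelfand--Kirillov dimension is a quotient of $\wB$. This is due to Andruskiewitsch--Sanmarco and Angiono--Campagnolo--Sanmarco; see \emph{loc.\ cit.}
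\end{enumerate}

\section{Liftings over arbitrary groups as quantum subgroups}\label{sec:general}

We keep the setting of \S\ref{ss:marked} and fix a marked lifting $\uu$ over $\Lambda/C$.

\begin{defi}
A \emph{central cover} of $\uu$ is a Hopf quotient $E$ of $\cT$ that has a central Hopf subalgebra $O_E$ with $E/EO_E^+=\uu$, as quotients of $\cT$.
\end{defi}

By (H2), $O_E$ is determined by $E$, and $E$ is a free $O_E$-module of rank $\dim\uu$. Every marked lifting with reduction $\uu$ is a central cover.

\begin{theorem}\label{thm:general}
\begin{enumerate}
\item[(a)] There is a central cover $\hu$ of $\uu$ that maps onto every other one. We have $O_{\hu}=\cO(\sS)$ for an affine algebraic group $\sS=\sU\rtimes\sD$. Here $\sU$ is unipotent, and $\sD$ is diagonalizable with character group the image of $C$ in $\hu$.
\item[(b)] The assignment $F\mapsto A_F=\hu\ot_{\cO(\sS)}\cO(F)$ is a bijection from the closed subgroups of $\sS$ to the central covers of $\uu$.
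\item[(c)] It restricts to a bijection from the finite subgroups of $\sS$ to the finite-dimensional marked liftings with reduction $\uu$. The lifting $A_F$ is over $\Lambda/K$, where $K$ consists of the elements of $C$ that are trivial as characters of $F$.
\item[(d)] Two finite subgroups give the same $K$ if and only if they are conjugate under $\sU$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For a central cover $E$, let $p_E:\cT\to E$ be the projection. For a non-empty finite sequence $\mathbf E=(E_1,\dots,E_n)$ of central covers, consider the algebra map
\[
p_{\mathbf E}=(p_{E_1}\ot\dots\ot p_{E_n})\Delta^{(n-1)}:\cT\to E_1\ot\dots\ot E_n .
\]
Let $J$ be the intersection of all the kernels $\ker p_{\mathbf E}$, and put $\hu=\cT/J$. The maps $p_{\mathbf E}\ot p_{\mathbf E'}$ separate the elements of $\hu\ot\hu$, and $(p_{\mathbf E}\ot p_{\mathbf E'})\Delta=p_{\mathbf E\mathbf E'}$. So $J$ is a bi-ideal, and $\hu$ is a pointed Hopf algebra by (H1). It maps onto every central cover. In particular there is a projection $\pi:\hu\to\uu$.

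Let $O=\hu^{\co\pi}$, so that $\Delta(O)\subseteq\hu\ot O$. Let $y\in O$ and let $E$ be a central cover. By (H2) we have $p_E(O)\subseteq O_E$, so $y_{(1)}\ot p_E(y_{(2)})\in\hu\ot O_E$. The elements of $O_E$ are also left coinvariant, whence
\[
y_{(1)}\ot\pi(y_{(2)})\ot p_E(y_{(3)})=y_{(1)}\ot1\ot p_E(y_{(2)}).
\]
This says that $y_{(1)}\ot p_E(y_{(2)})\in O\ot O_E$. By induction on $n$,
\begin{equation}\label{eq:key}
(\id\ot p_{\mathbf E})\Delta(O)\subseteq O\ot O_{E_1}\ot\dots\ot O_{E_n}.
\end{equation}
Applying the counit to the first factor, we see that each $p_{\mathbf E}(O)$ is central. The $p_{\mathbf E}$ separate the elements of $\hu$, so $O$ is central. For the same reason \eqref{eq:key} gives $\Delta(O)\subseteq O\ot\hu$, hence $\Delta(O)\subseteq O\ot O$. The group-like elements of $O$ are those of $\hu$ that $\pi$ sends to $1$, that is, the image of $C$. So $O$ is a Hopf subalgebra by (H1).

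Applying $\C\ot_{\hu}-$ to the bijection in (H3), we get $\hu/O^+\hu=\uu$. Thus $\hu$ is a central cover.

The algebra $\hu$ is finitely generated and is a finite module over its central subalgebra $O$. By the Artin--Tate lemma \cite[13.9.10]{MR}, $O$ is finitely generated, so $O=\cO(\sS)$ for an affine algebraic group $\sS$. Since $O$ is pointed, all simple rational $\sS$-modules are one-dimensional. The quotient of $\sS$ by its unipotent radical is therefore diagonalizable, with character group $G(O)$. Now apply (H4).

(b) Let $F$ be a closed subgroup. Then $A_F$ is the quotient of $\hu$ by the Hopf ideal generated by the ideal of $F$. Since $\hu$ is free over $O$, the image of $O$ in $A_F$ is $\cO(F)$. So $A_F$ is a central cover, and it determines $F$.

Conversely, let $E$ be a central cover. Then $p_E(O)=\cO(F)$ for a closed subgroup $F$. The algebra $E/E\cO(F)^+$ is a quotient of $\hu/\hu O^+=\uu$ and maps onto $\uu$, so $O_E=\cO(F)$. The map $A_F\to E$ is a surjection of free $\cO(F)$-modules of the same finite rank. Hence it is bijective.

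(c) The algebra $A_F$ is finite-dimensional if and only if $F$ is finite. In that case $F\cap\sU=1$, so $F$ embeds in $\sS/\sU\simeq\sD$ and $\cO(F)=\C[C/K]$. The kernel of $\Lambda\to A_F$ lies in $C$, so it is $K$. Moreover $\overline{A_F}=\uu$. By Lemma \ref{lem:reduction}, $A_F$ is a marked lifting over $\Lambda/K$. The converse follows from (b).

(d) Conjugate subgroups have the same image in $\sS/\sU$, hence the same $K$. By (H4), a finite subgroup $F$ is conjugate under $\sU$ to a subgroup of $\sD$. This subgroup must be the annihilator $F_K$ of $K$ in $\sD$.
\end{proof}

The pair $(\hu,F)$ is a complete invariant of the Hopf algebra $A_F$, in the following sense.

\begin{cor}
Let $\Lambda$ be finite, and let $C$ consist of all central elements that act trivially on $V$. Let $A_F$ and $A'_{F'}$ be marked liftings over $\Lambda$, with reductions $\uu$ and $\uu'$. They are isomorphic Hopf algebras if and only if some isomorphism $\hu\to\hu'$ maps $\cO(\sS)$ onto $\cO(\sS')$ and the ideal of $F$ onto that of $F'$.
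\end{cor}

\begin{proof}
The condition is clearly sufficient. Conversely, an isomorphism $A_F\to A'_{F'}$ preserves the first terms of the coradical filtrations, and both of them are identified with $\cT_{\le1}$. The algebra $\cT$ is generated by $\Lambda$ and $V$, and its defining relations hold in $\cT_{\le1}$. So the isomorphism lifts to a Hopf automorphism of $\cT$. This automorphism preserves $C=\Lambda\cap Z(\cT)$. It therefore carries $\uu$ to $\uu'$, and central covers to central covers. The claim follows from Theorem \ref{thm:general}(a) and (b).
\end{proof}

\section{Liftings of diagonal type}\label{sec:diagonal}

From now on $\Lambda$ is abelian and $V$ is as in \S\ref{ss:diag}. Put
\[
\Phi_\chi=\{\nu\in\Phi:\chi_\nu=\eps\},\qquad h_\beta=g_{\ub}\quad(\beta\in\fO_+).
\]
If $\ub\in\Phi_\chi$, then $h_\beta$ acts trivially on $V$, by \eqref{eq:transparent}. We require $C$ to contain these elements; for instance, $C=\bigcap_i\ker\chi_i$ will do.

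\subsection{The powers of root vectors as coordinates}
The algebra $Z$ need not be commutative, so we first twist it. By \eqref{eq:transparent}, $\bq$ is alternating on $L=\Z\Phi$, and its radical contains $L_\chi=\{\nu\in L:\chi_\nu=\eps\}$. Write $L/L_\chi$ as a product of cyclic groups with generators $\nu_1,\nu_2,\dots$. Let $\omega$ be the bicharacter of $L/L_\chi$ with $\omega(\nu_r,\nu_s)=\bq(\nu_r,\nu_s)$ for $r<s$, and $\omega(\nu_r,\nu_s)=1$ otherwise. Then $\omega(\nu,\nu')\omega(\nu',\nu)^{-1}=\bq(\nu,\nu')$ on $L$. If $\bq$ is trivial on $L\times L$, then $\omega=1$.

Let $Z^\circ$ be the vector space $Z$ with the operations
\[
a\circ b=\omega(|a|,|b|)^{-1}ab,\qquad\Delta^\circ(a)=\omega(|a^{(1)}|,|a^{(2)}|)\,a^{(1)}\ot a^{(2)} .
\]
By (P1) and (P3), this is a commutative connected graded Hopf algebra, and it is the polynomial ring in the $z_\beta$. So $Z^\circ=\cO(U)$ for a unipotent group $U$. Its Lie algebra $\n$ has a basis $(\xi_\beta)_{\beta\in\fO_+}$, where $\xi_\beta(z)$ is the coefficient of $z_\beta$ in the PBW expansion of $z$. It is graded, with $\xi_\beta$ of degree $\ub$.

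\begin{lemma}\label{lem:coord}
If $u=\overleftarrow{\prod}_{\gamma\in\fO_+}\exp(\tau_\gamma\xi_\gamma)$, then $z_\beta(u)=\tau_\beta$ for all $\beta\in\fO_+$.
\end{lemma}

\begin{proof}
Expand $u$ in terms $a\,\xi_\beta^n\,b$, where $a$ is a monomial in the $\xi_\gamma$ with $\gamma>\beta$, and $b$ is a monomial in those with $\gamma<\beta$. Only terms of degree $\ub$ contribute to $z_\beta(u)$. By (P2) and \eqref{eq:f}, the left tensor factors of $\Delta(z_\beta)$ have degrees $\nu$ with $f_\beta(\nu)\le0$. So the terms with $a\neq1$ vanish on $z_\beta$. If $a=1$, then $f_\beta(|b|)=0$, so $b=1$ and $n=1$.
\end{proof}

Let $\alpha<\beta$ and $\gamma$ be in $\fO_+$, with $\ua+\ub=\ug$. Then $\alpha<\gamma<\beta$ by \eqref{eq:f}, and $(\xi_\beta\xi_\alpha)(z_\gamma)=0$ as in the last proof. Let $m_{\alpha\beta}$ be the coefficient of $z_\alpha\ot z_\beta$ in $\Delta(z_\gamma)$. We obtain
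\begin{equation}\label{eq:bracket}
[\xi_\alpha,\xi_\beta]=\omega(\ua,\ub)\,m_{\alpha\beta}\,\xi_\gamma .
\end{equation}

\begin{lemma}\label{lem:power}
Let $\beta\in\fO_+$, and let $y\in\wB$ have degree $\beta$. If $k$ is the coefficient of $x_\beta$ in $y$, then the coefficient of $x_\beta^n$ in $y^n$ is $k^n$.
\end{lemma}

\begin{proof}
By (P1) and (P2), the monomials that involve a root $<\beta$ span the left ideal $\wB\wB_{<\beta}^+$. Those that involve a root $>\beta$ span the right ideal $\wB_{>\beta}^+\wB$. By \eqref{eq:f}, in degree $n\beta$ both are spanned by the monomials other than $x_\beta^n$. These monomials therefore span a two-sided ideal of $\bigoplus_n\wB_{n\beta}$, with quotient $\C[x_\beta]$.
\end{proof}

\subsection{Reduction to rank two}
Let $\alpha,\beta,\gamma$ be as in \eqref{eq:bracket}, and let $\Pi$ be the plane that they span. Choose a linear form $f$ with $\cR\cap\ker f=\cR\cap\Pi$. There is a morphism $w$ of the Weyl groupoid, from some matrix $\mathfrak p$ to $\bq$, such that
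\[
w(\cR^{\mathfrak p}_+)=\{\delta\in\cR:f(\delta)>0\}\cup(\cR_+\cap\Pi).
\]
Exactly two indices $i,j$ satisfy $f(w\alpha_i)=f(w\alpha_j)=0$. Let $\br$ be the restriction of $\mathfrak p$ to $\{i,j\}$. Through $w$ we identify the positive roots of $\br$ with $\cR_+\cap\Pi$. Then $\alpha,\beta,\gamma$ are Cartan roots of $\br$, with the same orders $N_\delta$.

Take a reduced expression of $w$. Follow it by that reduced expression of the longest morphism of $\br$ for which $\alpha$ precedes $\beta$, and complete it to a reduced expression of the longest morphism of $\bq$. In the resulting order the positive roots with $f<0$ come first, and they are followed by $\cR_+\cap\Pi$. Let $x'_\delta$ be the root vectors for this order. Let $k_\delta$ be the coefficient of $x_\delta$ in $x'_\delta$.

\begin{lemma}\label{lem:ranktwo}
The scalars $k_\alpha,k_\beta,k_\gamma$ are non-zero, and
\[
m_{\alpha\beta}=k_\alpha^{N_\alpha}k_\beta^{N_\beta}k_\gamma^{-N_\gamma}\,m^\br_{\alpha\beta},
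\]
where $m^\br_{\alpha\beta}$ is the corresponding coefficient in $\wB_\br$.
\end{lemma}

\begin{proof}
Let $T_w$ be the product of the Lusztig isomorphisms along the chosen expression of $w$. Composing it with the map in (P4) gives an algebra map $\Theta:\wB_\br\to\wB$ that sends the root vectors of $\br$ to the $x'_\delta$, $\delta\in\cR_+\cap\Pi$.

Each of the elements $y=T_w(x_i)$ and $y=T_w(x_j)$ is a root vector for an order in which the roots before $|y|$ are exactly the positive roots with $f<0$. By (P2), $\Delta(y)$ equals $y\ot1+1\ot y$ plus terms whose left factor has $f<0$. Since $w$ preserves the bicharacters, it follows by multiplicativity that
\[
\Delta\Theta(a)\equiv(\Theta\ot\Theta)\Delta(a)\qquad(a\in\wB_\br)
\]
modulo terms whose left factor has $f<0$. By (P1), $\Theta$ sends each PBW monomial to the corresponding PBW monomial or to $0$. So the coefficient of $z'_\alpha\ot z'_\beta$ in $\Delta(z'_\gamma)$ is $m^\br_{\alpha\beta}$, where $z'_\delta=(x'_\delta)^{N_\delta}$.

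The $z'_\delta$ are again polynomial generators of $Z^\circ$, and they define a homogeneous basis $(\xi'_\delta)$ of $\n$. Lemma \ref{lem:power} gives $\xi_\delta(z'_\delta)=k_\delta^{N_\delta}$, that is, $\xi_\delta=k_\delta^{N_\delta}\xi'_\delta$. In particular $k_\delta\neq0$. It remains to compare \eqref{eq:bracket} for the two orders.
\end{proof}

Let $\g$ be the semisimple Lie algebra with root system $\Phi$, and let $\g_+$ be its positive part. Fix a Chevalley basis. We write $e_\beta$ for its element of weight $\ub$, and $[e_\alpha,e_\beta]=n_{\alpha\beta}e_\gamma$ when $\ua+\ub=\ug$.

\begin{prop}\label{prop:lie}
There are unique scalars $c_\beta\in\C^\times$, equal to $1$ when $\ub$ is simple, such that $e_\beta\mapsto c_\beta\xi_\beta$ is an isomorphism $\g_+\to\n$. If $\alpha<\beta$ and $\ua+\ub=\ug$, then
\begin{equation}\label{eq:recursion}
c_\gamma=n_{\alpha\beta}^{-1}\,\omega(\ua,\ub)\,m_{\alpha\beta}\,c_\alpha c_\beta .
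\end{equation}
\end{prop}

\begin{proof}
The $\xi_\beta$ with $\ub$ simple satisfy the Serre relations, since the degrees of these relations are not in $\Phi$. This gives a graded map $\g_+\to\n$. The dimensions agree, so the map is an isomorphism as soon as these elements generate $\n$.

Suppose first that we are in the situation of (P5). The space of primitive elements of $Z$ is dual to $\n/[\n,\n]$, so the simple elements do generate $\n$. Thus $\n\simeq\g_+$, and all the $m_{\alpha\beta}$ are non-zero.

In general, Lemma \ref{lem:ranktwo} now shows that all the $m_{\alpha\beta}$ are non-zero. Every non-simple element of $\Phi^+$ is a sum of two elements of $\Phi^+$, so the simple elements generate $\n$. Formula \eqref{eq:recursion} is \eqref{eq:bracket}.
\end{proof}

We identify $\n$ with $\g_+$. For $\beta\in\fO_+$, the set $\{\ug:\gamma\geq\beta\}\cup\{-\ug:\gamma<\beta\}$ is a positive system of $\Phi$ in which $\ub$ is simple, by \eqref{eq:f}. Relative to this system, let $\varpi$ be the fundamental weight attached to $\ub$, and let $v_\beta$ be a lowest weight vector of the simple $\g$-module of lowest weight $-\varpi$. Let $v_\beta^*$ be the linear form that is $1$ on $e_\beta v_\beta$ and vanishes on the other weight spaces.

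The $e_\gamma$ with $\gamma<\beta$ kill $v_\beta$, and those with $\gamma>\beta$ increase the value of $f_\beta$ on weights. Together with Lemma \ref{lem:coord}, this gives
\begin{equation}\label{eq:minor}
z_\beta(u)=c_\beta\,\langle v_\beta^*,u\,v_\beta\rangle\qquad(u\in U).
\end{equation}

\subsection{The quantum Borel group of a realization}
Put $\uu_0=\toba(V)\#\C[\Lambda/C]$. Let $\wB_\chi$ be the quotient of $\wB$ by the $z_\beta$ with $\ub\notin\Phi_\chi$, and put $\tu_0=\wB_\chi\#\C\Lambda$. Let $U_\chi\subseteq U$ be the subgroup with Lie algebra $\bigoplus_{\ub\in\Phi_\chi}\C e_\beta$. Define
\[
\sD=\operatorname{Hom}(C,\C^\times),\qquad\sB=U_\chi\rtimes\sD,\qquad t\exp(\tau e_\beta)t^{-1}=\exp(t(h_\beta)\tau e_\beta).
\]

\begin{prop}\label{prop:borel}
The algebra $\tu_0$ is a central cover of $\uu_0$, and $O_{\tu_0}=\cO(\sB)$. The value of $z_\beta g$, for $g\in C$, at the element $ut\in\sB$ is $z_\beta(u)\,t(g)$.
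\end{prop}

\begin{proof}
The $z_\beta$ with $\ub\notin\Phi_\chi$ generate the same ideal of $Z$ as all the homogeneous elements $z$ with $\chi_z\ne\eps$. This is a Hopf ideal. In $Z^\circ$ it defines the subgroup of $U$ fixed by $\Lambda$, which is $U_\chi$. Let $Z_\chi$ be the quotient. Its degrees lie in $L_\chi$, where $\omega$ is trivial, so $Z_\chi=\cO(U_\chi)$.

By (P1) and (P3), $\wB_\chi$ is a braided Hopf algebra that contains $Z_\chi$, and $Z_\chi\ot\C C$ is central in $\tu_0$. The latter is a Hopf subalgebra, because $h_\beta\in C$ for $\ub\in\Phi_\chi$. The corresponding quotient is $\uu_0$. Its coproduct is $\Delta(z)=z^{(1)}g_{z^{(2)}}\ot z^{(2)}$, which is dual to the product of $\sB$.
\end{proof}

To pass from $\uu_0$ to other reductions we need suitably normalized cocycles.

\begin{lemma}\label{lem:cocycle}
Let $\uu$ be a marked lifting over $\overline\Gamma=\Lambda/C$. There is a Hopf $2$-cocycle $\sigma$ on $\uu_0$ with
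\begin{equation}\label{eq:normalized}
\sigma(g,a)=\sigma(a,g)=\eps(a)\qquad(g\in\overline\Gamma,\ a\in\uu_0),
\end{equation}
and an isomorphism $\uu\simeq(\uu_0)_\sigma$ that is the identity on $\overline\Gamma$ and on $V$.
\end{lemma}

\begin{proof}
By (P6), $\uu$ is a cocycle deformation of $\uu_0$. Restrict the cocycle to $\overline\Gamma$ and pull the restriction back along $\uu_0\to\C\overline\Gamma$. Deforming first by this cocycle, we obtain a coradically graded Hopf algebra $H$ and an isomorphism $\uu\simeq H_{\sigma'}$ with $\sigma'$ trivial on $\overline\Gamma\times\overline\Gamma$.

The section $s$ of the cleft object of $\sigma'$ is multiplicative on $\overline\Gamma$. Replace it by
\[
a\longmapsto|\overline\Gamma|^{-2}\sum_{g,g'}s(g)^{-1}s(gag')s(g')^{-1}.
\]
This map is colinear and $\overline\Gamma$-bilinear. It agrees with $s$ on the coradical, so it is convolution invertible. Its cocycle $\sigma$ is cohomologous to $\sigma'$ and satisfies \eqref{eq:normalized}.

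Now $\gr H_\sigma=H$, so the isomorphism $\uu\to H_\sigma$ induces an isomorphism $\uu_0\to H$. Transporting $\sigma$ along the latter, we may assume that it is the identity. Then $\uu\to(\uu_0)_\sigma$ fixes $\overline\Gamma$ and sends $x_i$ to $x_i+a_i$ with $a_i\in\C\overline\Gamma$. Conjugation by $g_i$ gives $a_i=q_{ii}a_i$, so $a_i=0$.
\end{proof}

We keep the name $\sigma$ for its pull-back to any Hopf algebra that maps onto $\uu_0$.

\subsection{The realization theorem and the relations}
Let $K$ have finite index in $C$, and put $\Gamma=\Lambda/K$. A \emph{family of root vector parameters} for $\Gamma$ is a family $\mu=(\mu_\beta)_{\beta\in\fO_+}$ of scalars such that $\mu_\beta=0$ whenever $\ub\notin\Phi_\chi$ or $h_\beta\in K$. Define $r_\beta(\mu)\in\C\Gamma$ by \eqref{eq:closed}, with $\gamma$ running over $\fO_+$.

\begin{theorem}\label{thm:diagonal}
Let $\uu=(\uu_0)_\sigma$ be any marked lifting over $\Lambda/C$, with $\sigma$ as in Lemma \ref{lem:cocycle}.
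\begin{enumerate}
\item[(a)] We have $\hu=(\hu_0)_\sigma$, and the group $\sS$ is the same for $\uu$ and $\uu_0$. It contains $\sB$ as the subgroup that corresponds to the cover $(\tu_0)_\sigma$.
\item[(b)] We have $\sS=\sB$ if no component of the Dynkin diagram is exceptional. The same holds if no $r\in\cG$ satisfies both $\chi_r=\eps$ and $g_r\in C$.
\item[(c)] The finite subgroups of $\sB$ that give liftings over $\Gamma$ are in bijection with the families $\mu$ of root vector parameters for $\Gamma$. The lifting that corresponds to $\mu$ is
\[
A(\sigma,\mu)=(\wB\#\C\Gamma)_\sigma\big/\big(z_\beta-c_\beta\,r_\beta(\mu):\beta\in\fO_+\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $E$ be a central cover of $\uu_0$. By \eqref{eq:normalized}, $\sigma$ does not change products with elements of $\Lambda$. It does not change products with elements of $O_E$ either, since $O_E$ is a subcoalgebra that maps to $\C1$ in $\uu_0$. So $O_E$ is a central Hopf subalgebra of $E_\sigma$, with quotient $\uu$.

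There is a Hopf algebra map $\cT\to E_\sigma$ that is the identity on the generators. For $a\in E$,
\[
x_i\cdot_\sigma a=x_ia+\sigma(x_i,a_{(1)})a_{(2)}+g_ia_{(1)}\sigma^{-1}(x_i,a_{(2)}),
\]
so this map is surjective, by induction on the degree filtration. Thus $E_\sigma$ is a central cover of $\uu$. The same argument applies to $\sigma^{-1}$. Hence $E\mapsto E_\sigma$ is a bijection between the central covers of $\uu_0$ and those of $\uu$, and it preserves projections and the Hopf algebras $O_E$. Now use Theorem \ref{thm:general} and Proposition \ref{prop:borel}.

(b) By (a) we may take $\uu=\uu_0$. The torus $(\C^\times)^I$ acts on $\cT$ and preserves the kernel of $\cT\to\uu_0$, hence also that of $\cT\to\hu_0$. Therefore $\hu_0=\hB\#\C\Lambda$ for a $\Z^I$-graded pre-Nichols algebra $\hB$ that maps onto $\wB_\chi$.

Suppose that the kernel of $\hB\to\wB_\chi$ is not zero. It is generated by $\cG$ and by homogeneous lifts of the $z_\beta$ with $\ub\notin\Phi_\chi$. One of these generators, say $r$, is a non-zero element of least degree in the kernel. Then $r$ is primitive, so $\Delta(r)=r\ot1+g_r\ot r$ in $\hu_0$. Since $r$ vanishes in $\uu_0$, it is coinvariant, so $r\in\cO(\sS)$. Hence $r$ is central and $g_r\in\cO(\sS)$. This means that $\chi_r=\eps$ and $g_r\in C$. In particular $r\in\cG$, which proves the second assertion.

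Assume now that no component is exceptional. The algebra $\hu_0$ is a finite module over $\cO(\sS)$, so it has finite Gelfand--Kirillov dimension. By (P7), the relations of $\cG$ inside each component hold in $\hB$. So $r=[x_i,x_j]_c$ with $i,j$ in different components. As $\chi_r=\eps$ and $g_r\in C$, we have $q_{ik}q_{ki}q_{jk}q_{kj}=1$ for all $k$. Letting $k$ run over the component of $i$, we find that $i$ is an isolated vertex with $q_{ii}=-1$. This component is exceptional, a contradiction.

(c) By (H4), the subgroups in question are the groups $F=u^{-1}F_Ku$ with $u\in U_\chi$. By Lemma \ref{lem:coord} we may write
\[
u=\overleftarrow{\prod_\gamma}\exp(-\mu_\gamma e_\gamma),\qquad\mu_\gamma=0\ \text{ for }\ug\notin\Phi_\chi .
\]
If $\ug\in\Phi_\chi$ and $h_\gamma\in K$, then $\exp(\tau e_\gamma)$ centralizes $F_K$. Multiplying $u$ on the left by this element does not change $F$. It subtracts $\tau$ from $\mu_\gamma$, and otherwise affects only the $\mu_\delta$ with $\underline\delta$ of greater height than $\ug$. By induction on the height, we can arrange that $\mu$ is a family of root vector parameters.

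For $t\in F_K$ we have $u^{-1}tu=(u^{-1}\cdot tut^{-1})\,t$, and
\[
u^{-1}\cdot tut^{-1}=\overrightarrow{\prod_\gamma}\exp(\mu_\gamma e_\gamma)\ \overleftarrow{\prod_\gamma}\exp(-t(h_\gamma)\mu_\gamma e_\gamma).
\]
By \eqref{eq:minor} and Proposition \ref{prop:borel}, the restriction map $\cO(\sB)\to\cO(F)=\C[C/K]$ sends $z_\beta$ to $c_\beta r_\beta(\mu)$. Its kernel is therefore generated by the $g-1$ with $g\in K$ and the $z_\beta-c_\beta r_\beta(\mu)$ with $\ub\in\Phi_\chi$.

If $\ub\notin\Phi_\chi$, then $r_\beta(\mu)=0$, because $\ub$ is not a sum of elements of $\Phi_\chi$. By \eqref{eq:normalized}, $\sigma$ does not change products with elements of $Z\#\C\Gamma$. So the quotient of $(\wB\#\C\Gamma)_\sigma$ by these $z_\beta$ is $(\wB_\chi\#\C\Gamma)_\sigma$. This proves that $A_F=A(\sigma,\mu)$.

Finally, $r_\beta(\mu)-\mu_\beta(1-h_\beta)$ involves only the $\mu_\gamma$ with $\ug$ of smaller height than $\ub$. Since $F$ determines the $r_\beta(\mu)$, it determines $\mu$.
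\end{proof}

In (c), $z_\beta$ denotes the power $x_\beta^{N_\beta}$ computed in $\wB$. It differs from the same expression in the $x_i$, computed with the product $\cdot_\sigma$, by terms of lower degree that depend only on $\sigma$.

\begin{cor}\label{cor:all}
\begin{enumerate}
\item[(a)] Every finite-dimensional pointed Hopf algebra with abelian group of group-like elements is of the form $A_F$, for a finite subgroup $F$ of a connected solvable group $\sS$. If no component of its Dynkin diagram is exceptional, then it is one of the algebras $A(\sigma,\mu)$.
\item[(b)] Suppose that $\chi_r\ne\eps$ for all $r\in\cG$. Then the marked liftings over $\Gamma$ are exactly the quotients of $T(V)\#\C\Gamma$ by the relations
\[
r=0\quad(r\in\cG),\qquad x_\beta^{N_\beta}=c_\beta\,r_\beta(\mu)\quad(\beta\in\fO_+),
\]
one for each family $\mu$ of root vector parameters.
\end{enumerate}
\end{cor}

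\begin{proof}
(a) Such a Hopf algebra is a lifting over a finite abelian group $\Gamma$ \cite{An1}. Choose a free abelian group $\Lambda$ of finite rank that maps onto $\Gamma$. Lift the $g_i$ to $\Lambda$ and put $C=\bigcap_i\ker\chi_i$. Then $\sD$ is a torus, so $\sS$ is connected. Apply Theorems \ref{thm:general} and \ref{thm:diagonal}.

(b) Over $\Lambda/C$ all the parameters in (P6) vanish, so every reduction is isomorphic to $\uu_0$. By the last paragraph of the proof of Lemma \ref{lem:cocycle}, we may take $\sigma$ trivial. Also $\sS=\sB$, by Theorem \ref{thm:diagonal}(b).
\end{proof}

\begin{remark}\label{rem:AS}
For connected Cartan type with $N$ prime to $210$, the set $\cG$ consists of the quantum Serre relations, and none of them has trivial character \cite{AS2}. So Corollary \ref{cor:all}(b) applies to every realization. If moreover $\Lambda=M$, $C=NM$ and $\chi_m^N=\eps$ for all $m$, then $\Phi_\chi=\Phi$ and $\tu_0=U^M_{\mathbf q}(\mathfrak b^+)$. We thus recover the realization theorem of \cite{BGM}.

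In the Hopf algebras $u(\mathcal D,\lambda,\mu)$ of the classification in \cite{AS2}, the root vector relations are defined on each component separately. They come from a Hopf algebra map $Z\#\C\Gamma\to\C\Gamma$ that is the identity on $\Gamma$. Such a map kills the $z_\beta$ with $\ub\notin\Phi_\chi$, and it corresponds to a finite subgroup as in Theorem \ref{thm:diagonal}(c). These maps are therefore exactly $z_\beta\mapsto c_\beta r_\beta(\mu)$. Hence \eqref{eq:closed} gives the root vector relations of all the $u(\mathcal D,\lambda,\mu)$, linking included, up to a change of the parameters $\mu$.
\end{remark}

\section{The scalars in Cartan type, and examples}\label{sec:examples}

\subsection{A formula for $c_\beta$}
Let $\bq$ be of Cartan type, with no condition on the orders of the $q_{ii}$. The simple roots of $\Phi$ are the $\ua_j=N_j\alpha_j$, and we write $e_j=e_{\alpha_j}$. We may replace the non-simple root vectors by non-zero multiples, since this only rescales the $c_\beta$.

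Given a sequence $(j_1,\dots,j_k)$ in $I$, let $P$ be the algebra with generators $t_1,\dots,t_k$ and relations $t_st_r=q_{j_sj_r}t_rt_s$ for $r<s$. Feigin's homomorphism is
\[
\psi:\wB\to P,\qquad\psi(x_j)=\sum_{j_s=j}t_s .
\]
It is the iterated coproduct, followed by the projections $\wB\to\C[x_{j_s}]$. For each root $\beta$ there is a sequence with $\psi(x_\beta)\neq0$, because the quantum symmetrizer does not kill $x_\beta$.

\begin{prop}\label{prop:scalars}
Suppose that $\psi(x_\beta)\ne0$, and let $\kappa\,t_1^{a_1}\cdots t_k^{a_k}$ be its leading term in the lexicographic order. Then the numbers $b_s=N_\beta a_s/N_{j_s}$ are integers, the number
\[
n=\Big\langle v_\beta^*,\ \frac{e_{j_1}^{b_1}}{b_1!}\cdots\frac{e_{j_k}^{b_k}}{b_k!}\,v_\beta\Big\rangle
\]
is not zero, and
\[
c_\beta=\frac{\kappa^{N_\beta}}{n}\ \prod_{r<s}q_{j_sj_r}^{a_ra_s\binom{N_\beta}2}\,\omega(\ua_{j_r},\ua_{j_s})^{b_rb_s}\ \prod_s\omega(\ua_{j_s},\ua_{j_s})^{\binom{b_s}2}.
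\]
\end{prop}

\begin{proof}
The leading term of $\psi(z_\beta)=\psi(x_\beta)^{N_\beta}$ is $\kappa'\,t_1^{N_\beta a_1}\cdots t_k^{N_\beta a_k}$, where
\[
\kappa'=\kappa^{N_\beta}\prod_{r<s}q_{j_sj_r}^{a_ra_s\binom{N_\beta}2}\ne0 .
\]
Since $Z$ is a subcoalgebra and projects onto $\C[z_{\alpha_j}]$, the element $\psi(z_\beta)$ is a polynomial in the $t_s^{N_{j_s}}$. So the $b_s$ are integers.

We evaluate $z_\beta$ at $\exp(\tau_1e_{j_1})\cdots\exp(\tau_ke_{j_k})\in U$ in two ways. By \eqref{eq:minor}, the coefficient of $\tau_1^{b_1}\cdots\tau_k^{b_k}$ is $c_\beta n$. On the other hand, by Lemma \ref{lem:coord}, $\exp(\tau e_j)$ kills the $z_\gamma$ with $\gamma\ne\alpha_j$. It sends $z_{\alpha_j}^b$, the power computed in $Z$, to $\omega(\ua_j,\ua_j)^{\binom b2}\tau^b$. The iterated coproduct of $Z^\circ$ differs from that of $Z$ by the factor $\prod_{r<s}\omega(b_r\ua_{j_r},b_s\ua_{j_s})$ on the relevant component. So the same coefficient is $\kappa'$ times the two products of values of $\omega$ in the statement.
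\end{proof}

For arbitrary $\bq$, the $c_\beta$ are given by \eqref{eq:recursion} and Lemma \ref{lem:ranktwo}. The rank two constants needed there follow from Proposition \ref{prop:scalars} and \eqref{eq:recursion}, except for the four diagrams in (P5) that are not of Cartan type.

\subsection{Examples}
We write $x_{12}=(\ad_cx_1)x_2$, $x_{112}=(\ad_cx_1)x_{12}$, and so on. In the first two examples $q_{21}=1$ and $\omega=1$, and we use the sequence $(1,2)$. Then $t_1$ and $t_2$ commute, and each $\psi(x_\beta)$ is a single term with coefficient $\kappa_\beta$. For the Chevalley bases chosen below $n=1$, so $c_\beta=\kappa_\beta^{N_\beta}$. Always $r_i=\mu_i(1-h_i)$ for $i=1,2$.

\begin{example}[Type $B_2$ at every order]
Let $q$ have order $N>2$, and let $q_{11}=q$, $q_{12}=q^{-2}$, $q_{22}=q^2$. The root vectors, in increasing order, are $x_1,x_{112},x_{12},x_2$. We have $\kappa_{12}=1-q^{-2}$ and $\kappa_{112}=(1-q^{-1})(1-q^{-2})$.

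If $N$ is odd, all $N_\beta$ are equal to $N$. Take $e_{12}=[e_1,e_2]$ and $e_{112}=\frac12[e_1,e_{12}]$. Formula \eqref{eq:closed} gives
\[
r_{12}=\mu_{12}(1-h_{12})+\mu_1r_2,\qquad r_{112}=\mu_{112}(1-h_{112})+2\mu_1r_{12}-\mu_1^2r_2 .
\]
Up to normalization, these are the relations of \cite{BDR}.

If $N$ is even, then $N_2=N_{112}=N/2$, and long and short roots are interchanged in $\Phi$. Take $e_{112}=[e_1,e_2]$ and $e_{12}=\frac12[e_{112},e_2]$. Now
\[
r_{112}=\mu_{112}(1-h_{112})+\mu_1r_2,\qquad r_{12}=\mu_{12}(1-h_{12})+2\mu_{112}r_2+\mu_1r_2^2 .
\]
\end{example}

\begin{example}[A proper subsystem]
Let $q$ have order $N>7$ prime to $6$, and let $q_{11}=q$, $q_{12}=q^{-3}$, $q_{22}=q^3$. This is type $G_2$. Suppose that $\chi_2^N=\eps$ and that $\chi_1^N$ has order $3$, a case excluded in \cite{BGM}. Then $\Phi_\chi$ consists of the long roots, and $\sB$ is of type $A_2$.

Put $x_{11122}=[x_{112},x_{12}]_c$, $e_{1112}=\frac16(\ad e_1)^3e_2$, $e_{11122}=[e_2,e_{1112}]$ and $\kappa=(1-q^{-1})(1-q^{-2})(1-q^{-3})$. The powers of the short root vectors vanish, and
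\begin{gather*}
x_2^N=\mu_2(1-h_2),\qquad x_{1112}^N=\kappa^N\mu_{1112}(1-h_{1112}),\\
x_{11122}^N=\kappa^N(1-q^{-3})^N\big(\mu_{11122}(1-h_{11122})-\mu_{1112}\,\mu_2(1-h_2)\big).
\end{gather*}
\end{example}

The last two examples show that neither $\sS$ nor $\uu$ can be omitted from the general statement.

\begin{example}[The group $\sS$ can be larger than $\sB$]
Let $\Lambda=\langle g\rangle\simeq\Z$ and $C=\langle g^2\rangle$, with $g_i=g$ and $\chi_i(g)=-1$ for all $i$. Then $\toba(V)$ is the exterior algebra. The elements $x_ix_j+x_jx_i$ are skew-primitive and vanish in $\uu_0$, so they are central in every central cover. Imposing only this condition already gives a central cover, by the PBW theorem for Lie superalgebras. Hence $\sS=(S^2V)^*\rtimes\C^\times$, whereas $\sB=\C^\theta\rtimes\C^\times$.
\end{example}

\begin{example}[The reduction need not be graded]\label{ex:five}
Let $\Gamma=\langle g\rangle$ and $q$ have order $5$, with $g_1=g_2=g$, $\chi_1(g)=q$ and $\chi_2(g)=q^2$. The braiding is of Cartan type $B_2$, and the Serre relation $x_{221}$ has trivial character. By (P6) there is a lifting $A$ in which $x_{221}=1-g^3$.

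The elements $x_1$ and $x_2$ are determined up to scalars as skew-primitive eigenvectors of $\Gamma$, so $A$ is not coradically graded. A central Hopf subalgebra of $A$ is semisimple and pointed, hence spanned by central group-like elements. So it is trivial. Therefore $A$ does not fit into any diagram \eqref{eq:diagram} whose right-hand term is coradically graded.
\end{example}

\end{document}
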